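# A (2+ε)-Approximation for Maximum-Volume 3-Dimensional Knapsack: Sampling Containers and Coloring Plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 3-Dimensional Knapsack problem (3DK) we are given a box-shaped knapsack and $n$ cuboids with profits, and we look for a most profitable subset that can be packed by translations. We study the case in which the profit of each item is its volume, also known as container loading. Its planar version has a PTAS [Bansal et al., ISAAC 2009], but in three dimensions the best known ratio is $4+\varepsilon$ [Jansen et al., SoCG 2025]. We give a deterministic polynomial-time $(2+\varepsilon)$-approximation algorithm. It also applies when the profit densities lie within a constant factor of each other.

Our algorithm packs the items greedily into a constant number of containers. We show that no ratio below $2$ is possible with such packings, and so we determine their power for this problem exactly.

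## 1 Introduction

An instance of 3-Dimensional Knapsack (3DK) consists of a set $I$ of $n$ cuboids. Item $i$ has rational side lengths $\ell_1(i),\ell_2(i),\ell_3(i)\in(0,1]$ and a profit $p(i)$. The knapsack is $[0,1]^3$; any other box can be scaled to this one. A *packing* of $I'\subseteq I$ gives each $i\in I'$ an open interval of length $\ell_d(i)$ inside $[0,1]$ in each direction $d$. Any two items must have disjoint intervals in at least one direction. The goal is to maximize $p(I')=\sum_{i\in I'}p(i)$.

When one loads a truck or cuts pieces from a block, the natural objective is to waste as little space as possible. Then $p(i)$ is the volume $v(i)$. More generally, we say that an instance has *density ratio* $r$ if $v(i)\le p(i)\le r\,v(i)$ for all $i$.

In the plane this case is well understood. Bansal, Caprara, Jansen, Prädel and Sviridenko [1] proved that every packing becomes highly structured after removing rectangles of small total area. This gives a PTAS for constant density ratio. In three dimensions the known guarantees are much weaker. Diedrich et al. [4] gave a $(7+\varepsilon)$-approximation for general profits. Jansen, Kar, Khan, Sreenivas and Tutas [12] improved this to $139/29+\varepsilon$, and to $4+\varepsilon$ when profit equals volume.

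The algorithms in [12] guess a constant number of boxes, called *containers*, and fill each by a simple rule. For general profits this approach cannot beat the ratio $3$ [12]. For the volume objective its power was not known. There are two obstacles to extending the planar argument:

- *Sticks*, which are long in one direction, can interlock in all three directions. This difficulty was already noted in [2].
- *Plates* are long in two directions, and both of these lengths may have to match their neighbors exactly.

### 1.1 Our contribution

We present a polynomial-time $(2+\varepsilon)$-approximation algorithm for 3DK with constant density ratio (Theorem 10). We also prove that the constant $2$ is optimal for container packings, even when profit equals volume (Theorem 11). Table 1 compares the ratios.

| Setting | Known result | Our result |
|---|---|---|
| Profit equals volume | $4+\varepsilon$ [12] | $2+\varepsilon$ |
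| Constant density ratio | $139/29+\varepsilon$ [12] | $2+\varepsilon$ |

*Table 1: Polynomial-time approximation ratios for 3DK without rotations.*

We handle the first obstacle by sampling. Suppose that the long sides of the items take only a constant number of values. We choose random planes in each direction, keep the items that they hit, and inflate the thin sides of these items. The inflated items still fit into the knapsack, and they serve as containers for almost all the volume.

We handle the second obstacle by coloring. We color the plates red and blue so that, in either color class, one long side of every plate can be rounded up to one of constantly many values. The items with at most one long side and the big items stay in the knapsack for both colors. The coloring comes from iterated simultaneous Diophantine approximation.

Both steps lose a small fraction of the volume of the *knapsack*, so nearly empty optimal packings need a separate argument. Our lower bound also arises in that regime. It concerns container packings only, and we leave open whether other algorithms can beat the ratio $2$.

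### 1.2 Related work

For rectangles with arbitrary profits, Gálvez et al. [10] broke the ratio $2$ by combining containers with an L-shaped region. Kar, Khan and Wiese [14] improved their ratio to $13/7+\varepsilon$. Chlebík and Chlebíková [3] proved that 3DK has no asymptotic PTAS unless P = NP, even for unit profits. Packing cubes admits a PTAS [13].

We use several known ideas. Containers, and their computation through the Generalized Assignment Problem, come from [10, 12]. Lemma 3 is the packing-class argument of Fekete and Schepers [7], and Lemma 4 is linear grouping [8]. Applying Diophantine approximation repeatedly to the remaining error is an idea of Frank and Tardos [9]. Our lower bound uses geometrically growing lengths, as do those in [10, 12].

## 2 Preliminaries

Fix $\varepsilon\le 1/10$ with $1/\varepsilon\in\mathbb N$, and let $OPT$ be an optimal packing.

**Containers.** A *container* is a box $C$ with sides $c_1,c_2,c_3$, together with a non-empty set $D$ of directions. Its *capacity* is $\prod_{d\in D}c_d$, and the *load* of item $i$ in it is $\prod_{d\in D}\ell_d(i)$. Item $i$ is *admissible* for $C$ if $\ell_d(i)\le c_d$ for all $d$ and, in case $|D|\ge2$, also $\ell_d(i)\le\varepsilon c_d$ for all $d\in D$.

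For $|D|=1,2,3$ these are the stack, area and volume containers of [12]. A single item forms a stack. A *container packing* is a set of disjoint containers in the knapsack, together with an assignment of admissible items that respects the capacities. The next two lemmas are standard, and we prove them in Appendix B.

**Lemma 1.** *For every fixed $k$, we can compute in polynomial time a feasible packing whose profit is at least $1-O(\varepsilon)$ times that of any container packing with at most $k$ containers.*

**Lemma 2.** *Let $\varphi$ be a function with $0<\varphi(x)<x$. There are $\lambda\le\varepsilon$, from a finite set depending only on $\varepsilon$ and $\varphi$, and $P\subseteq OPT$ with the following properties, where $\mu=\varphi(\lambda)$. We have $p(P)\ge(1-\varepsilon)p(OPT)$, and no side of an item of $P$ has length in $(\mu,\lambda)\cup(1-\lambda,1-\mu)$.*

We will choose $\varphi(\lambda)\le\varepsilon\lambda/4$, and small enough for Lemma 7. A side is *long* if its length is at least $\lambda$. We call an item of $P$

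- *big* if it has three long sides;
- a *plate* if it has two;
- a *stick* if it has one;
- *small* if it has none.

**Chains.** A *chain in direction $d$* is a set of packed boxes whose intervals in direction $d$ are pairwise disjoint.

**Lemma 3.** *Give the boxes of a packing new lengths in direction $d$, such that every chain in direction $d$ has total new length at most $1$. Then the resized boxes can be packed without changing their intervals in the other directions.*

*Proof.* Let each box start at the largest total new length of a chain that lay entirely to its left. Then it ends at or before $1$. If $i$ lay to the left of $j$, it still does. ∎

## 3 Containers via sampling

In this section we convert a packing with few distinct long sides into a container packing. We need this at two different scales, so we introduce a unit $u\in(0,1]$, an accuracy $\delta\in(0,1)$, an integer $K$ and a threshold $\nu$. We consider packings with the following properties.

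- At most $K$ items are *special*. They may have any shape.
- Every side of every other item is long or *thin*, where thin means of length at most $\nu u$. Each such item has a thin side. Sides of special items never count as thin.
- Either $u=1$, or all thin sides together have total length at most $u$.

We call a quantity *bounded* if it is at most some function of $\varepsilon,\lambda,\delta$ and $K$. We assume that $\nu$ is small enough with respect to the bounded quantities below; none of them depends on $\nu$ or $u$. A chain contains at most $h:=K+\lceil1/\lambda\rceil$ sides that are not thin.

The *size* of a non-special item is the product of its thin sides. Its volume lies between $\lambda^2$ times its size and its size. Hence:

$$\text{items whose thin intervals in direction $d$ lie in a set of measure $t$ have total size at most } t/\lambda^2. \tag{1}$$

In particular, the total size of all non-special items is at most $3u/\lambda^2$.

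**Slots and families.** We will modify the packing of a box that represents each item, called its *slot*. Initially the slot is the item itself. We change only long sides of non-special slots, and they remain long, so (1) stays valid. To *discard* an item means to remove it together with its slot.

For each non-special plate we will choose one long side as its *key side*, and *raise* the length of this side of the slot. The other long side of the plate, and the long side of each stick, is its *graded side*. There we shorten the slot.

A *family* consists of one of the following:

- all small items;
- all sticks that are long in a given direction;
- all plates with the same thin direction, the same key direction and the same raised length.

Consider a family $F$ with graded direction $e$, and let $\ell'_e(i)$ be the length of the slot of $i$ in that direction. The *defect* of $F$ is the maximum, over all $t$, of the total size of
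$$\{i\in F:\ \ell'_e(i)<t\le\ell_e(i)\}.$$
The small items have defect $0$. Discarding items does not increase a defect.

**Lemma 4.** *Given a bounded number of families, we can shorten their graded sides to a bounded number of values, each at least $\lambda$, so that their defects sum to at most $\delta u$.*

*Proof.* Let $f$ be the number of families and $\gamma=\delta u/f$. In one family, let $q_1$ be the smallest graded length. As long as possible, let $q_{j+1}$ be the least number such that the items with graded length in $(q_j,q_{j+1}]$ have total size more than $\gamma$. There are at most $1+3f/(\delta\lambda^2)$ such thresholds. Round each graded side down to the nearest threshold.

Fix $t$, and let $q_j$ be the largest threshold below $t$. An item with $\ell'_e(i)<t\le \ell_e(i)$ has length above $q_j$ and below the next threshold, if there is one. These items have total size at most $\gamma$. ∎

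We refer to this operation as *grading*.

**Lemma 5.** *Suppose that every key side has been raised and every graded side has been graded. Suppose also that the non-thin sides of the slots take a bounded number of values, and that the defects sum to $\Delta$. After discarding non-special items of total size at most $\Delta+6\delta u$, the remaining items have a container packing with a bounded number of containers.*

*Proof.* **Creating slack.** Let $\Lambda$ be the set of all sums of at most $h$ non-thin slot lengths, with repetitions allowed and with $0$ included. Let $B$ be a bounded number with $|\Lambda|\le B$, and put $\sigma=\delta\lambda^2u/(2B)$.

In each direction, discard the items with a thin interval whose right endpoint lies in $(1-L-\sigma,\,1-L]$ for some $L\in\Lambda$. Since $\nu u\le\sigma$, by (1) we lose size at most $3\delta u$.

Now consider a chain that contains a thin side. Suppose that its last thin side ends at $\beta$, and that the sides after it have total length $L$. Then $L\in\Lambda$ and $\beta\le1-L$. Therefore
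$$\beta+L\le1-\sigma. \tag{2}$$

**Sampling.** The *type* of a non-special slot consists of its family and its graded length. The number $T$ of types is bounded. Choose a bounded integer $k$ with
$$k\ge(2h+1)u/\sigma\qquad\text{and}\qquad 2T/(\lambda^2\sqrt k)\le\delta .$$

For each direction $d$, let $U_d\subseteq[0,1]$ be a finite union of intervals, of measure exactly $u$, that contains all thin intervals in direction $d$. Cut $[0,1]$ into $k$ consecutive *cells*, each containing measure $u/k$ of $U_d$. Discard the items with a thin interval that contains a cut point. By (1) they have total size at most $6k\nu u/\lambda^2\le\delta u$.

In each cell of each direction $d$, choose a uniformly random point of $U_d$. Make all $3k$ choices independently. A slot is *hit* if each of its thin intervals contains a chosen point; special slots are always hit. We keep the slots that are hit and inflate each of their thin sides to length $u/k$.

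We claim that the inflated slots can be packed. Consider a chain of hit slots that contains a thin side, and define $\beta$ and $L$ as in (2). The thin sides of the chain lie in distinct cells, because they are disjoint and each contains the chosen point of its cell.

At most $2h+1$ of these cells contain, in their interior, $\beta$ or an endpoint of a non-thin side of the chain. Each of the other cells lies in $[0,\beta]$, is disjoint from the non-thin sides of the chain, and has length at least $u/k$. So the inflated chain has length at most
$$\beta+(2h+1)\frac uk+L\le1 .$$
Chains without thin sides do not change. Applying Lemma 3 in each direction proves the claim.

Each special item gets its slot as a container. Every other inflated slot becomes a container whose set $D$ consists of its thin directions. Its capacity is $(u/k)^{|D|}$.

For a fixed $D$, fix one coordinate in each direction of $D$. At most $1/\lambda^2$ slots with thin directions $D$ contain all these coordinates, since such slots are disjoint and long in the remaining directions. Hence there are at most $K+7k^3/\lambda^2$ containers.

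**Capacities.** Let $X_\theta$ be the total capacity of the containers of type $\theta$. A slot of size $s$ is hit with probability $(k/u)^{|D|}s$. Thus $\mathbb E X_\theta$ is the total size of the remaining items of type $\theta$.

Changing one chosen point changes $X_\theta$ by at most
$$(u/k)^{|D|}\,k^{|D|-1}/\lambda^2\le u/(\lambda^2k).$$
The Efron–Stein inequality (Appendix A) gives $\mathbb E|X_\theta-\mathbb EX_\theta|\le2u/(\lambda^2\sqrt k)$. We can therefore fix an outcome with
$$\sum_\theta|X_\theta-\mathbb EX_\theta|\le\delta u .$$

**Filling.** Consider a family $F$. For the small items, regard all graded lengths as equal. Let $\Delta_F$ be the defect of $F$ plus the sum of $|X_\theta-\mathbb EX_\theta|$ over its types. For every $t$, the containers of $F$ with graded length at least $t$ have total capacity at least
$$\operatorname{size}\{i\in F:\ell_e(i)\ge t\}-\Delta_F. \tag{3}$$

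Sort the items of $F$ by non-increasing graded length. Lay them out on the real line as consecutive intervals, starting at $-\Delta_F$, with lengths equal to their sizes. Do the same with the containers and their capacities, starting at $0$. Assign an item to a container if the interval of the item lies inside that of the container.

By (3), an assigned item fits in the graded direction. It fits in the key direction because key sides were only raised. Its thin sides are at most $\nu u\le\varepsilon u/k$. So it is admissible, and its load equals its size.

The unassigned items of $F$ consist of a set of size at most $\Delta_F$ and at most one further item per container. Over all families, the further items have size at most $7k^3\nu u/\lambda^2\le\delta u$. In total we lose at most $3\delta u+\delta u+(\Delta+\delta u)+\delta u$. ∎

## 4 Rounding plates via 2-coloring

To apply Lemma 5 we must raise one side of every plate to one of few values. A chain can be completely tight, so some plates have to go. We now show that it suffices to give up half of them.

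The argument is one-dimensional. It recurses on rounding errors, which can be negative, so we allow negative lengths.

A *segment* is a pair $(\alpha,\beta)$ of reals, and its *length* is $\beta-\alpha$. Given a real number $c$, a *run* is a sequence of segments $(\alpha_1,\beta_1),\dots,(\alpha_s,\beta_s)$ with
$$0\le\alpha_1,\qquad \beta_j\le\alpha_{j+1}\ \ (j<s),\qquad \beta_s\le c .$$
The total length of a run is at most $c$.

**Lemma 6.** *For all integers $h\ge1$, $m\ge0$ and all $\eta\in(0,1)$ there is a number $M=M(h,m,\eta)$ with the following property. Consider finitely many segments, each of them rigid or free, where the free segments have non-negative weights. Suppose that $c$ and the rigid lengths take at most $m$ distinct non-zero values. Then we can*

- *discard free segments carrying at most an $\eta$-fraction of the weight,*
- *color each remaining free segment red or blue, and*
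- *raise the lengths of these free segments to at most $M$ distinct values,*

*so that the following holds. If a run has at most $h$ segments, none of them discarded, and its free segments all have the same color, then its total new length is at most $c$.*

*Suppose in addition that $c=1$ and that all segments are subintervals of $[0,1]$. Then there is a union $X$ of at most $M$ intervals, of total length at most $\eta$, with the following property. The conclusion still holds if the run also contains any number of extra intervals that have both endpoints outside $X$ and keep their lengths.*

*Proof.* We use induction on $m$. Runs are always defined by the original endpoints.

If $m=0$, then $c$ and all rigid lengths are $0$. Color the free segments of non-positive length red and raise their lengths to $0$. Color the others blue and raise their lengths to the largest one. A run without red segments cannot contain a blue one, since its original length is at most $0$. So the claim holds.

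Now let $m\ge1$. We may assume that some value is non-zero. Scale so that the largest absolute value among $c$ and the rigid lengths is $1$, and let $J=\lceil6/\eta\rceil$.

**Large segments.** There is an $R\in\{(3h)^j:0\le j<J\}$ such that the free segments of absolute length in $(R,3hR)$ carry at most an $\eta/3$-fraction of the weight. Discard them. Call a segment *large* if its absolute length is at least $3hR$. All other segments will end up with length at most $2R$.

Color the large negative segments red and raise their lengths to $-3hR$. A red run that contains one has new length at most $-3hR+2hR\le-1\le c$.

Color the large positive segments blue and raise their lengths to the largest one. A blue run cannot contain one, since its original length would be at least $3hR-hR>1\ge c$. From now on we ignore large segments.

**A common grid.** Let $\tau_0=\eta/8$ and $\tau_{j+1}=\tau_j/(20h)$. Write $[x]$ for a nearest integer to $x$, and put $\langle x\rangle=x-[x]$.

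By Dirichlet's theorem there is an integer $1\le q\le\lceil1/\tau_J\rceil^m$ with $|\langle qw\rangle|\le\tau_J$ for each of the non-zero values $w$. Multiply all numbers by $q$. Then $c$ and all rigid lengths are within $\tau_J$ of integers. Moreover, one of the non-zero values is exactly an integer, namely $\pm q$.

For some $j<J$, the free segments with an endpoint $x$ satisfying $\tau_{j+1}<|\langle x\rangle|<\tau_j$ carry at most a fraction $2/J\le\eta/3$ of the weight. Discard them, and put $\tau=\tau_j$ and $\tau'=\tau_{j+1}$. Each endpoint $x$ of a remaining free segment is now *near*, meaning $|\langle x\rangle|\le\tau'$, or *far*, meaning $|\langle x\rangle|\ge\tau$.

**The coloring.** Consider a free segment $(\alpha,\beta)$.

- If $\alpha$ is far, color it blue.
- If $\alpha$ is near and $\beta$ is far, color it red.
- If both endpoints are near, call it *inner*.

In the first two cases, raise the length to the next multiple of $\tau'$.

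For the inner segments we form a *residual instance* with bound $\langle c\rangle$. It has a free segment $(\langle\alpha\rangle,\langle\beta\rangle)$, of the same weight, for each inner segment $(\alpha,\beta)$. It has a rigid segment $(\langle\alpha\rangle,\langle\beta\rangle)$ for each rigid segment $(\alpha,\beta)$ whose endpoints are both within $1/8$ of integers.

A segment of length $\ell$ thereby yields one of length $\langle\ell\rangle$. So the residual instance has at most $m-1$ distinct non-zero values. Apply the induction hypothesis to it with $\eta/3$, and let each inner segment inherit the decision to discard it or its color. If the residual length $\langle\ell\rangle$ is raised to $y$, raise $\ell$ to
$$[\ell]+\min\{y,2\tau'\}.$$
This is at least $\ell$, because $|\langle\ell\rangle|\le2\tau'$.

All non-large lengths have absolute value at most $qR$. Hence the number of new values is bounded in terms of $h$, $m$ and $\eta$. Each of these lengths grows by at most $4\tau'$. Before the multiplication by $q$ this is less than $1$, which justifies the bound $2R$ above.

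**Verification.** Consider a run as in the statement. Its length grows by at most $4h\tau'$. So we are done if its original length is at most $c-4h\tau'$. Note that every rigid or inner length is within $2\tau'$ of an integer.

*Case 1: some segment of the run is neither rigid nor inner.*

Suppose that the run is blue. Its first such segment starts at a far point $\alpha$. The segments before it have total length $L\le\alpha$, and $L$ is within $2h\tau'$ of an integer. Hence $\alpha-L\ge\tau-2h\tau'\ge4h\tau'$. The run has original length at most $L+(c-\alpha)\le c-4h\tau'$.

Suppose that the run is red. Its last such segment ends at a far point $\beta$. The segments after it have total length $L\le c-\beta$, and $c-L$ is within $3h\tau'$ of an integer. Hence the run has original length at most $\beta+L\le c-(\tau-3h\tau')\le c-4h\tau'$.

*Case 2: all segments are rigid or inner, and the original length exceeds $c-4h\tau'$.*

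The gaps $\alpha_1$, $\alpha_{j+1}-\beta_j$ and $c-\beta_s$ are non-negative and sum to less than $4h\tau'$. So every endpoint is within $6h\tau'<1/8$ of an integer, and the two ends of each gap have the same nearest integer.

It follows that the residual segments form a run of the residual instance, and that the integers $[\ell]$ sum to $[c]$. By induction, the new length is at most $[c]+\langle c\rangle=c$.

**Extra intervals.** Under the additional assumption, the initial scaling is trivial and there are no large segments. Let $X=\{x\in[0,1]:|\langle qx\rangle|<\tau\}$. It consists of $q+1$ intervals of total length $2\tau\le\eta$. Both endpoints of an extra interval are far. So Case 1 applies to any run that contains one, whatever the color of the run. ∎

We can now treat every optimal packing that is not nearly empty.

**Lemma 7.** *If $v(P)\ge\lambda^3/16$, then there is a container packing with $O_{\varepsilon,\lambda}(1)$ containers and profit at least $(1/2-r\varepsilon)\,p(P)$.*

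*Proof.* Use the setting of Section 3 with $u=1$, $\nu=\mu$ and $\delta=\varepsilon\lambda^3/176$. The special items are the big items, of which there are at most $K=\lceil\lambda^{-3}\rceil$. Every bounded quantity then depends only on $\varepsilon$ and $\lambda$, so we can choose $\varphi(\lambda)$ small enough.

First grade the sticks. Then perform the following step for $d=1$, and afterwards for $d=2$.

1. For $d=1$, the *current* plates are those that are long in direction $1$. For $d=2$, they are those that are thin in direction $1$. Their key side is the one in direction $d$.
2. Apply Lemma 6 with $c=1$ and $\eta=\delta\lambda^2/5$ to the long intervals of the slots in direction $d$. The intervals of the current plates are free, and their weights are the sizes. All other long intervals are rigid.
3. Discard the plates whose segments were discarded. Also discard the items that have a thin interval in direction $d$ with an endpoint in $X$.
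4. Remove the less profitable color class of current plates, and raise the key sides of the other class. Repack using Lemma 3, and grade the remaining current plates.

In step 2 the rigid intervals take a bounded number of lengths. Indeed, they belong to big items, to graded sticks and, for $d=2$, to plates whose side in direction $2$ was graded in the first round.

Step 3 loses size at most $3\eta/\lambda^2+(\eta+2M\mu)/\lambda^2\le\delta$, by (1). In step 4, each chain in direction $d$ is a run with free segments of one color, and its thin sides are extra intervals. So Lemma 3 applies.

Finally apply Lemma 5. The three gradings give $\Delta\le3\delta$. Thus the discarded items have total size, and hence total volume, at most
$$2\delta+3\delta+6\delta\le\varepsilon\, v(P).$$
Their profit is at most $r\varepsilon\,p(P)$. Each plate is current exactly once, so the two removed color classes have total profit at most $p(P)/2$. ∎

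## 5 Nearly empty packings

Assume now that $v(P)<\lambda^3/16$. Then $P$ contains no big item. Let $P_1$ be the set of plates that have a side of length at least $1-\mu$, and let $P_2=P\setminus P_1$. We pack these two sets separately.

**Lemma 8.** *The set $P_2$ has a container packing with seven containers.*

*Proof.* Let $a=\lambda/2$, and read directions modulo $3$. We use the following boxes.

- For each $d$, a *slab*. It spans $[0,a]$ in direction $d$ and $[a,1]$ in the other two directions, and it has $D=\{d\}$.
- For each $d$, a *tube*. It spans $[0,1]$ in direction $d$, $[0,a/2]$ in direction $d+1$ and $[a/2,a]$ in direction $d+2$, and it has $D=\{d+1,d+2\}$.
- The cube $[a,1]^3$, with $D=\{1,2,3\}$.

Tubes $d$ and $d+1$ are separated in direction $d+2$. A tube has two coordinates below $a$, while the slabs and the cube have at least two coordinates above $a$. The slabs and the cube are clearly pairwise disjoint. So all seven boxes are disjoint.

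The plates of $P_2$ have sides at most $1-\lambda$ and total thickness at most $v(P)/\lambda^2<a$. They go into the slabs. The sticks have total cross-section at most $v(P)/\lambda<(a/2)^2$, and they go into the tubes. The small items go into the cube. All these items are admissible since $\mu\le\varepsilon\lambda/4$. ∎

For $P_1$ we measure all errors against the total thickness of its plates.

**Lemma 9.** *After removing volume at most $\varepsilon\,v(P_1)$, the set $P_1$ has a container packing with $O_{\varepsilon,\lambda}(1)$ containers.*

*Proof.* We may assume that $P_1\neq\emptyset$. Let $u$ be the total thickness of its plates. Then $\lambda^2u\le v(P_1)$, and in particular $u<1$. Put $\delta=\varepsilon\lambda^2/9$. Let $\nu(K)$ be a threshold that is small enough for the argument below when there are $K$ special items.

**Special plates.** Sort the plates by non-increasing thickness. Let $K_0=1$ and $K_{j+1}=K_j+\lceil1/\nu(K_j)\rceil$. For some $j<\lceil1/\delta\rceil$, the plates of ranks $K_j+1,\dots,K_{j+1}$ have total thickness at most $\delta u$. Discard them, and declare the first $K:=K_j$ plates special.

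Every other plate has thickness at most $u/K_{j+1}\le\nu(K)u$. So we are in the setting of Section 3, and $K$ depends only on $\varepsilon$ and $\lambda$ up to finitely many choices.

**Key sides.** Let $\Lambda$ be the set of subset sums of the thicknesses of the special plates, and put $\sigma=\delta\lambda^2u/(12\cdot2^K)$. Discard each non-special plate whose thin interval starts in $[L,L+\sigma)$ or ends in $(1-L-\sigma,\,1-L]$ for some $L\in\Lambda$. By (1), this loses size at most $\delta u$.

For each remaining non-special plate, choose a side of length $\ell\ge1-\mu$ as its key side. Raise it to $1-g$, where $g$ is the largest element of
$$G=\{L+j\sigma:\ L\in\Lambda,\ 0\le j\le\lceil u/\sigma\rceil\}$$
with $g\le1-\ell$. The set $G$ contains $0$ and has bounded size.

Consider a chain that contains this key side. It has no other long side. So the rest of the chain consists of thicknesses of special plates, of total length $L\in\Lambda$, and of thin sides, of total length $S\le u$. We need to show that $L+S\le g$.

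If $S=0$, this holds because $L\in G$ and $L\le1-\ell$. Otherwise, suppose by symmetry that some thin side lies to the left of the key side. The leftmost thin side is preceded only by special thicknesses, of total length $L'\in\Lambda$. Since its plate was not discarded, it starts at or after $L'+\sigma$. Hence $L+S+\sigma\le1-\ell$. Therefore
$$L+S\le L+\lceil S/\sigma\rceil\sigma\le g .$$

By Lemma 3 we can raise all key sides. Now grade the plates and apply Lemma 5. The total discarded size is at most $(1+1+1+6)\delta u\le\varepsilon\,v(P_1)$. ∎

One of $P_1$ and $P_2$ carries at least half of $p(P)$. So the conclusion of Lemma 7 also holds when $v(P)<\lambda^3/16$.

By Lemma 2, the parameter $\lambda$ ranges over a finite set that depends only on $\varepsilon$. Hence every instance has a container packing with $O_\varepsilon(1)$ containers and profit at least $(1/2-O(r\varepsilon))\,p(OPT)$. Applying Lemma 1 and rescaling $\varepsilon$, we obtain our main result.

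**Theorem 10.** *For all constants $\varepsilon>0$ and $r\ge1$, there is a deterministic polynomial-time $(2+\varepsilon)$-approximation algorithm for 3DK with density ratio $r$. In particular, this holds when the profit of each item is its volume.*

## 6 A lower bound for container packings

Let $n\ge3$, and define
$$a_j=2^{\,j-n-1}/n,\qquad b_j=2^{-j}/n,\qquad t=a_jb_j=2^{-n-1}/n^2 .$$
For $j=1,\dots,n$, take a plate with sides $(t,\,1-a_j,\,1-b_j)$ and a stick with sides $(1,\,a_j,\,b_j)$. Profits are volumes.

All these items fit into the knapsack. Place
$$\text{plate } j \text{ at } ((j-1)t,\,jt)\times(a_j,1)\times(b_j,1),\qquad \text{stick } j \text{ at } (0,1)\times(a_j,a_{j+1})\times(0,b_j).$$
Stick $j$ is separated from plate $i$ in direction $2$ if $i>j$, and in direction $3$ if $i\le j$. Hence the optimum is at least $2nt(1-1/n)^2$.

Now consider a container packing with $k$ containers, and a container that holds both a plate and a stick.

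- It cannot have $|D|\ge2$. Then $D$ would contain direction $2$ or $3$, and the plate would not be admissible.
- It cannot have $D=\{1\}$, since the stick alone has load $1$.

So it is a stack in direction $2$ or $3$, and it holds only one plate. After removing at most $k$ plates, no container holds both kinds of items.

Take a container of plates, and let $i$ and $i'$ be the smallest and largest index in it. Its sides in directions $2$ and $3$ are at least $1-a_i$ and $1-b_{i'}$.

Suppose that it holds plate $j$ and that stick $j$ is also packed. The container of that stick spans all of direction $1$, so the two containers are separated in direction $2$ or $3$. This requires $a_j\le a_i$ or $b_j\le b_{i'}$, that is, $j=i$ or $j=i'$.

Thus at most $2k$ indices contribute both their plate and their stick. The original container packing therefore has at most $n+3k$ items, each of volume at most $t$. Letting $n$ grow gives the following.

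**Theorem 11.** *For every $k$ and every $\gamma>0$ there is an instance of 3DK, with profit equal to volume, in which every container packing with at most $k$ containers has profit at most $(1/2+\gamma)\,p(OPT)$.*

## A Known subroutines

**Next-Fit-Decreasing-Height** ([5]; see [12] for three dimensions). Consider a box in dimension $2$ or $3$, and items whose sides are each at most $\varepsilon$ times the corresponding side of the box. If their total measure is at most $1-3\varepsilon$ times that of the box, then NFDH packs all of them in polynomial time.

**Generalized Assignment** [10]. Suppose that there is a constant number of bins with capacities, and that each item has a load and a profit for each bin. Then there is a PTAS for finding a most profitable assignment that respects the capacities.

**Efron–Stein inequality** [6]. Let $X$ be a function of $N$ independent random variables, such that changing one variable changes $X$ by at most $b$. Then $\operatorname{Var}X\le Nb^2/2$.

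**Dirichlet's theorem** [11]. For reals $w_1,\dots,w_m$ and an integer $Q\ge1$, there is an integer $1\le q\le Q^m$ such that every $qw_j$ is within $1/Q$ of an integer.

## B Omitted proofs

### B.1 Proof of Lemma 1

We use one observation twice. Suppose that a set of items has total load at most $A$, and that each load is at most $\varepsilon A$. Take the items by non-increasing profit per load, as long as the total load stays at most $(1-3\varepsilon)A$. This keeps at least a $(1-4\varepsilon)$-fraction of the profit.

Let $Q=\{j\,\ell_d(i):\ i\in I,\ 1\le j\le n,\ 1\le d\le3\}$. We first replace each container by at most $1/\varepsilon$ smaller ones whose sides lie in $Q$. In each direction outside $D$, we shrink the side to the longest item assigned to the container.

*Stacks.* If a stack has at most $1/\varepsilon$ items, give each item its own container. Otherwise, consider its $1/\varepsilon$ thickest items. Delete the least profitable of them, say of thickness $t$, and give each of the others its own container. All remaining items have thickness at most $t$. They form one stack, whose length we round up to a multiple of $t$ using the freed space.

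*Containers with $|D|\ge2$.* For $d\in D$, let $t_d$ be the largest side in direction $d$ of an assigned item. If $c_d\ge nt_d$ for some $d\in D$, the items form a stack in direction $d$, and we proceed as above. Otherwise, round each $c_d$ with $d\in D$ down to a multiple of $t_d$. As $1/\varepsilon$ is an integer, the items stay admissible. At least a $(1-3\varepsilon)$-fraction of the capacity remains, so the observation applies.

By the construction in Lemma 3, we may assume that each coordinate of a container is a sum of sides of containers. Hence we can enumerate the sides, the sets $D$ and the positions of the at most $k/\varepsilon$ containers in polynomial time.

For each choice, run the PTAS for Generalized Assignment, forbidding inadmissible pairs. The stacks are then packed directly. In every other container, apply the observation and pack the kept items with NFDH in the directions of $D$. Return the best packing found. ∎

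### B.2 Proof of Lemma 2

Let $\lambda_0=\varepsilon$ and $\lambda_{j+1}=\varphi(\lambda_j)$. For an item $i$, each of the six numbers $\ell_d(i)$ and $1-\ell_d(i)$ lies in at most one of the intervals $(\lambda_{j+1},\lambda_j)$. So for some $j<6/\varepsilon$, the items of $OPT$ that have such a number in $(\lambda_{j+1},\lambda_j)$ have total profit at most $\varepsilon\,p(OPT)$. Remove these items and put $\lambda=\lambda_j$. ∎
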